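\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\q}{\mathbf{q}}
\newcommand{\norm}[1]{\|#1\|_{H^1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Sums of solitary waves for gDNLS]{Stability of the sum of $N$ solitary waves for (gDNLS) in the energy space without sign conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider sums of $N$ well separated stable solitary waves of the generalized derivative Schr\"odinger equation (gDNLS) with $1\leq\sigma<2$. We prove their stability in $H^1(\R)$ under the relative speed condition of Martel, Merle and Tsai alone. The earlier results of Le Coz--Wu, Miao--Tang--Xu and Tang--Xu need a further sign condition, which forces all waves but one to travel to the right and excludes $\sigma$ close to $2$. We remove it by means of a new monotonicity formula, in which the position of the cutoff is selected by the solution itself. We also give an analytic proof of the uniqueness of the stability threshold found numerically by Liu, Simpson and Sulem.
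\end{abstract}

\maketitle

\section{Introduction}

This paper deals with sums of solitary waves of the generalized derivative Schr\"odinger equation
\begin{equation}\label{gDNLS}
\left\{\begin{aligned}
&iu_t+u_{xx}+i|u|^{2\sigma}u_x=0,\qquad (t,x)\in\R\times\R,\\
&u(0)=u_0\in H^1(\R),
\end{aligned}\right.
\end{equation}
where $u$ is complex valued and $\sigma\geq1$. The scaling $u\mapsto\lambda^{\frac1{2\sigma}}u(\lambda^2t,\lambda x)$ shows that the equation is $L^2$-critical for $\sigma=1$ and $L^2$-supercritical for $\sigma>1$. It is not Galilean invariant. Its mass, momentum and energy are
\begin{gather*}
M(u)=\frac12\int|u|^2,\qquad P(u)=-\frac12\Im\int\bar uu_x,\\
E(u)=\frac12\int|u_x|^2+\frac1{2(\sigma+1)}\Im\int|u|^{2\sigma}\bar uu_x .
\end{gather*}
The Cauchy problem in the energy space was solved by Hayashi and Ozawa.

\begin{theorem}[\cite{HO}]\label{thm:lwp}
Let $\sigma\geq1$ and $u_0\in H^1(\R)$. Then \eqref{gDNLS} has a unique maximal solution $u\in C(I,H^1)\cap L^4_{loc}(I,W^{1,\infty})$, and $M$, $P$, $E$ are constant along it. If $\sup I<\infty$, then $\norm{u(t)}\to\infty$ as $t\to\sup I$.
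\end{theorem}

For $4\omega>c^2$, the equation has the solitary wave $e^{i\omega t}Q_{\omega,c}(x-ct)$, where
\begin{equation}\label{Q}
\begin{aligned}
Q_{\omega,c}(x)&=\Phi_{\omega,c}(x)\exp\Big(\frac{ic}2x-\frac i{2\sigma+2}\int_{-\infty}^x\Phi_{\omega,c}^{2\sigma}\Big),\\
\Phi_{\omega,c}(x)^{2\sigma}&=\frac{(\sigma+1)(4\omega-c^2)}{2\sqrt\omega\cosh(\sigma\sqrt{4\omega-c^2}\,x)-c}.
\end{aligned}
\end{equation}
To $N$ such waves with parameters $(\omega_k,c_k)$ and speeds $c_1<\dots<c_N$ we attach the numbers
\begin{equation}\label{mu}
\mu_k=2\,\frac{\omega_{k+1}-\omega_k}{c_{k+1}-c_k},\qquad 1\leq k\leq N-1 .
\end{equation}

In the case $\sigma=1$, Colin and Ohta \cite{CO} proved that each of these waves is orbitally stable. Miao, Tang and Xu \cite{MTX} (for $N=2$) and Le Coz and Wu \cite{LW} (for every $N$) proved the stability of their sum when $\max\{c_k,0\}<\mu_k<c_{k+1}$. Both works rest on the method of Martel, Merle and Tsai \cite{MMT1,MMT2}.

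In the case $1<\sigma<2$, the stability of one wave is governed by the sign of
\begin{equation}\label{F}
\begin{aligned}
F(z;\sigma)={}&(\sigma-1)^2\Big(\int_0^\infty(\cosh y-z)^{-\frac1\sigma}dy\Big)^2\\
&-\Big(\int_0^\infty(\cosh y-z)^{-\frac1\sigma-1}(z\cosh y-1)\,dy\Big)^2
\end{aligned}
\end{equation}
at $z=c/(2\sqrt\omega)$. Liu, Simpson and Sulem \cite{LSS} found numerically that $F(\cdot;\sigma)$ has a single zero $z_0=z_0(\sigma)$ in $(-1,1)$. They deduced stability for $c<2z_0\sqrt\omega$ and instability for $c>2z_0\sqrt\omega$. The borderline wave is unstable too, see \cite{Fu,GNW,MTX2}. Their numerical observation is proved in Appendix A, and we put $z_0(1)=1$. For sums of waves, the result known so far is due to Tang and Xu.

\begin{theorem}[\cite{TX}]\label{thm:TX}
Let $1<\sigma<2$ be such that $z_0(\sigma)>0$. Suppose that $-2\sqrt{\omega_k}<c_k<2z_0\sqrt{\omega_k}$ for $k=1,2$, and that
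\[
\mu_1>0,\qquad c_1<\tfrac12\mu_1,\qquad 2\mu_1<c_2 .
\]
Then the sum of the two waves is stable in $H^1(\R)$, in the sense of \eqref{data}--\eqref{concl} below.
\end{theorem}

Tang and Xu remark that their last two inequalities can be relaxed to $c_1<\mu_1<c_2$, and that their argument extends to more waves. The sign condition $\mu_k>0$, in contrast, is essential in the proofs of \cite{LW,MTX,TX}. It forces $\omega_1<\dots<\omega_N$ and $c_2,\dots,c_N>0$. When $\sigma$ is close to $2$ we have $z_0<0$, so every stable wave travels to the left and no configuration at all is covered.

Our main result removes this condition.

\begin{theorem}\label{thm:main}
Let $1\leq\sigma<2$ and $N\geq2$. Let $\omega_k>0$ and $c_1<\dots<c_N$ satisfy
\begin{enumerate}
\item[$(a)$] Nonlinear stability: $-2\sqrt{\omega_k}<c_k<2z_0(\sigma)\sqrt{\omega_k}$ for $1\leq k\leq N$.
\item[$(b)$] Relative speed: $c_k<\mu_k<c_{k+1}$ for $1\leq k\leq N-1$.
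\end{enumerate}
Then there are $C,\delta_0,\theta_0,L_0>0$ with the following property. Suppose that $0\leq\delta<\delta_0$, $L>L_0$ and
\begin{equation}\label{data}
\Big\|u_0-\sum_{k=1}^Ne^{i\gamma_k^0}Q_{\omega_k,c_k}(\cdot-x_k^0)\Big\|_{H^1}\leq\delta,\qquad \min_k\,(x_{k+1}^0-x_k^0)\geq L .
\end{equation}
Then the solution of \eqref{gDNLS} exists for all $t\geq0$, and there are $C^1$ functions $x_k(t)$, $\gamma_k(t)$ such that for all $t\geq0$
\begin{equation}\label{concl}
\Big\|u(t)-\sum_{k=1}^Ne^{i\gamma_k(t)}Q_{\omega_k,c_k}(\cdot-x_k(t))\Big\|_{H^1}\leq C\big(\delta+e^{-\theta_0L}\big).
\end{equation}
Moreover $|\dot x_k-c_k|+|\dot\gamma_k-\omega_k|\leq C(\delta+e^{-\theta_0L})$.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item \emph{The range of parameters.} Assumption $(a)$ is exactly the stability range of a single wave with $4\omega>c^2$. Assumption $(b)$ can be written as
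\[
\big|(4\omega_{k+1}-c_{k+1}^2)-(4\omega_k-c_k^2)\big|<(c_{k+1}-c_k)^2,
\]
which is the condition of \cite{MMT2} for the nonlinear Schr\"odinger equation. In particular, waves of equal decay rate only need distinct speeds. Taking $\omega_k=1+c_k^2/4$ with sufficiently negative $c_k$ gives admissible configurations for every $N$ and every $\sigma\in[1,2)$. The theorem is new also for $\sigma=1$.

\item \emph{The difficulty.} In the frame moving with speed $\nu$, equation \eqref{gDNLS} acquires the nonlinearity $\frac\nu2|v|^{2\sigma}v$, see \eqref{eq:v}. For $\nu<0$ and $\sigma<2$ this term is focusing and $L^2$-subcritical. Arbitrarily small solitary waves can then sit on the line $x=\bar x+\nu t$, and the nonlinear part of the momentum flux through that line is not an integrable error. In \cite{MMT2} the analogous problem is excluded by a flatness assumption on the nonlinearity.

\item \emph{The new ingredient.} We add to the localized momentum a multiple of the square of the localized mass increment, and maximize over the position of the cutoff. The added term is convex in the mass. Consequently, if there is mass near a maximizing cutoff, then there is also enough kinetic energy to dominate the focusing term. Taking a maximum in order to avoid cutting through clusters is an idea inspired by Graf's work on $N$-body scattering \cite{Gr}. The surrounding scheme (modulation, localized action, several lines in each gap) comes from \cite{MMT2,LW,MTX,TX}.

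\item \emph{What is not proved.} It is natural to expect that $(b)$ can be replaced by $c_1<\dots<c_N$. We neither prove nor disprove this. A linear wave of frequency $\xi$ crossing a line of speed $\nu$ changes the localized action at a rate proportional to $(2\xi-\mu_k)(2\xi-\nu)$. This has a fixed sign only if $\nu=\mu_k$, and $(b)$ says precisely that this line separates the two waves.
\end{enumerate}
\end{remark}

The paper is arranged as follows. Section \ref{sec:pre} gives the coercivity of the action near one wave, and Section \ref{sec:mod} the modulation analysis near a sum of waves. The monotonicity formula is proved in Section \ref{sec:mono}. In Section \ref{sec:proof} we combine it with a localized action to prove Theorem \ref{thm:main}. In Appendix A we determine the sign of $F$.

\section{Preliminary results}\label{sec:pre}

We write $(f,g)=\Re\int f\bar g$ and $S_{\omega,c}=E+\omega M+cP$. Then
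\[
M'(u)=u,\qquad P'(u)=iu_x,\qquad E'(u)=-u_{xx}-i|u|^{2\sigma}u_x,
\]
and $S_{\omega,c}'(Q_{\omega,c})=0$. By \eqref{Q}, $Q_{\omega,c}$ is smooth in $(\omega,c,x)$ and decays exponentially together with its derivatives. The function $d(\omega,c)=S_{\omega,c}(Q_{\omega,c})$ satisfies $d'=(M(Q_{\omega,c}),P(Q_{\omega,c}))$.

\begin{lemma}[{\cite[Theorem 3.1]{LSS}}]\label{lem:spec}
Let $\sigma>0$ and $4\omega>c^2$. The operator $S''_{\omega,c}(Q_{\omega,c})$ has exactly one negative eigenvalue, which is simple. Its kernel is spanned by $iQ_{\omega,c}$ and $\partial_xQ_{\omega,c}$, and the rest of its spectrum is positive.
\end{lemma}

\begin{lemma}\label{lem:det}
Let $1\leq\sigma<2$. Then $\det d''(\omega,c)$ has the sign of $F(c/(2\sqrt\omega);\sigma)$. If $\sigma=1$, then $F<0$ on $(-1,1)$. If $1<\sigma<2$, there is $z_0\in(-1,1)$ such that $F<0$ on $(-1,z_0)$ and $F>0$ on $(z_0,1)$.
\end{lemma}

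Lemma \ref{lem:det} is proved in Appendix A. The next statement is a standard consequence of the two lemmas (compare \cite{GSS,LW,TX}).

\begin{proposition}[Coercivity of the action]\label{prop:coer}
Let $1\leq\sigma<2$ and $-2\sqrt\omega<c<2z_0\sqrt\omega$. Write $Q=Q_{\omega,c}$ and $S=S_{\omega,c}$. There are $\beta,r,C>0$ such that $\norm\eta\leq r$ implies
\begin{align*}
\beta\norm\eta^2\leq{}&S(Q+\eta)-S(Q)+C\big[(\eta,iQ)^2+(\eta,Q_x)^2\big]\\
&+C\big[|M(Q+\eta)-M(Q)|^2+|P(Q+\eta)-P(Q)|^2\big].
\end{align*}
\end{proposition}

\begin{proof}
Put $H=S''(Q)$ and $\Gamma(\eta)=(\eta,Q)^2+(\eta,iQ_x)^2+(\eta,iQ)^2+(\eta,Q_x)^2$.

\emph{Step 1. Positivity.} Since $\det d''<0$, there is $e\in\R^2$ with $d''e\cdot e>0$. Let $U=e_1\partial_\omega Q+e_2\partial_cQ$. Differentiating $S'_{\omega,c}(Q_{\omega,c})=0$ gives
\[
HU=-e_1Q-e_2iQ_x,\qquad \langle HU,U\rangle=-d''e\cdot e<0 .
\]
Let $X=\{\eta\in H^1:\langle HU,\eta\rangle=0\}$, so that $H^1=\R U\oplus X$. As $H$ has only one negative direction, $H\geq0$ on $X$. If $\eta\in X$ and $\langle H\eta,\eta\rangle=0$, then $H\eta$ annihilates $X$ by the Cauchy--Schwarz inequality. It also annihilates $U$, so $\eta\in\ker H$. By Lemma \ref{lem:spec}, we conclude that $\langle H\eta,\eta\rangle>0$ whenever $\Gamma(\eta)=0$ and $\eta\neq0$.

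\emph{Step 2. Coercivity.} We claim that $\langle H\eta,\eta\rangle+n\Gamma(\eta)\geq\frac1n\norm\eta^2$ on $H^1$ for some $n$. Otherwise there are $\eta_n$ of norm one violating these inequalities. A subsequence converges weakly to some $\eta$, and $\Gamma(\eta)=0$. We have
\[
\langle H\eta,\eta\rangle=\big\|\eta_x-\tfrac{ic}2\eta\big\|_{L^2}^2+\big(\omega-\tfrac{c^2}4\big)\|\eta\|_{L^2}^2+B(\eta).
\]
The first two terms define an equivalent norm on $H^1$. The form $B$ is weakly continuous, since each of its terms has a decaying coefficient and at most one derivative of $\eta$. Hence $\langle H\eta,\eta\rangle\leq0$, and $\eta=0$ by Step 1. Then $B(\eta_n)\to0$, so $\norm{\eta_n}\to0$, a contradiction.

\emph{Step 3. Conclusion.} For $\sigma\geq1$ the map $z\mapsto|z|^{2\sigma}\bar z$ has locally Lipschitz second derivatives. Therefore
\[
S(Q+\eta)-S(Q)=\tfrac12\langle H\eta,\eta\rangle+O(\norm\eta^3).
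\]
The increments of $M$ and $P$ equal $(\eta,Q)$ and $(\eta,iQ_x)$ up to $O(\norm\eta^2)$. The proposition now follows from Step 2.
\end{proof}

\section{Modulation Analysis}\label{sec:mod}

Fix parameters as in Theorem \ref{thm:main}, and write $Q_k=Q_{\omega_k,c_k}$, $S_k=S_{\omega_k,c_k}$. We modulate only positions and phases. For $\q=(x_1,\dots,x_N,\gamma_1,\dots,\gamma_N)$ put
\[
R_k=e^{i\gamma_k}Q_k(\cdot-x_k),\qquad R(\q)=\sum_kR_k,\qquad D(\q)=\min_k(x_{k+1}-x_k).
\]
Choose $\theta_0>0$ such that the $Q_k$ and their derivatives are $O(e^{-8\theta_0|x|})$. A product of two different waves, or of their derivatives, is then $O(e^{-4\theta_0D})$ in $L^1\cap L^2$. For $\eps=u-R(\q)$ we impose the conditions
\begin{equation}\label{orth}
(\eps,iR_k)=(\eps,\partial_xR_k)=0,\qquad 1\leq k\leq N .
\end{equation}

\begin{lemma}[Static version]\label{lem:stat}
There are $\alpha_0,D_0,C>0$ such that the following holds. If $D(\q^0)\geq D_0$ and $\norm{u-R(\q^0)}\leq\alpha_0$, then \eqref{orth} has a solution $\q$ with
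\[
|\q-\q^0|+\norm\eps\leq C\norm{u-R(\q^0)} .
\]
\end{lemma}

\begin{proof}
Let $\partial_n$ be the derivative in the $n$-th component of $\q$. Then \eqref{orth} reads $G_n(u,\q):=(u-R,\partial_nR)=0$ for $1\leq n\leq2N$, and
\begin{equation}\label{jac}
\partial_lG_n=-(\partial_lR,\partial_nR)+(\eps,\partial_l\partial_nR).
\end{equation}
Up to $O(e^{-4\theta_0D})$, the matrix $(\partial_lR,\partial_nR)$ is block diagonal, and its blocks are the Gram matrices of $-\partial_xQ_k$ and $iQ_k$. These two functions are linearly independent over $\R$, because $|Q_k|$ is not constant. So \eqref{jac} has a uniformly bounded inverse for small $\norm\eps$ and large $D$. The second derivatives of $G$ are uniformly bounded, and the implicit function theorem applies with uniform constants.
\end{proof}

\begin{lemma}[Dynamic version]\label{lem:dyn}
After decreasing $\alpha_0$ and increasing $D_0$, the following holds. Let $u$ solve \eqref{gDNLS}, and let $\q(0)$ satisfy \eqref{orth} at $t=0$. As long as $\norm{\eps(t)}\leq\alpha_0$ and $D(\q(t))\geq D_0$, the solution $u$ can be continued, $\q$ can be continued as a $C^1$ solution of \eqref{orth}, and
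\begin{equation}\label{ode}
|\dot x_k-c_k|+|\dot\gamma_k-\omega_k|\leq C\big(\norm{\eps(t)}+e^{-4\theta_0D(\q(t))}\big).
\end{equation}
\end{lemma}

\begin{proof}
Since $u_t=-iE'(u)$, we have $u\in C^1(I,H^{-1})$. Hence $G(u(t),\q)$ is $C^1$ in $(t,\q)$, and the implicit function theorem continues $\q$ locally.

Let $\mathbf v=(c_1,\dots,c_N,\omega_1,\dots,\omega_N)$. The equation $S_k'(R_k)=0$ means that $-i\sum_kE'(R_k)=\sum_lv_l\partial_lR$. The map $E':H^1\to H^{-1}$ is Lipschitz on bounded sets, and $\|E'(R)-\sum_kE'(R_k)\|_{L^2}\leq Ce^{-4\theta_0D}$. Thus $u_t=\sum_lv_l\partial_lR+f$, where $\|f\|_{H^{-1}}$ is bounded by the right side of \eqref{ode}. Differentiating \eqref{orth}, we get
\[
\sum_l(\partial_lR,\partial_nR)(\dot q_l-v_l)=\langle f,\partial_nR\rangle+\sum_l(\eps,\partial_l\partial_nR)\dot q_l ,
\]
which gives \eqref{ode}. In particular $\dot\q$ and $\norm{u(t)}$ stay bounded. By Theorem \ref{thm:lwp}, neither $u$ nor $\q$ can cease to exist while the two bounds hold.
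\end{proof}

\section{Monotonicity formula}\label{sec:mono}

In this section $\sigma\geq1$, $\nu\in\R$ and $0<\kappa\leq1$ are fixed, and $C$ denotes constants depending only on them. For a bounded real function $V$ we write
\[
M_V(u)=\frac12\int|u|^2V,\qquad P_V(u)=-\frac12\Im\int\bar uu_xV .
\]

We begin with the Virial identities in a moving frame. Let $u\in C([0,t_1],H^1)$ solve \eqref{gDNLS} and let $\bar x\in\R$. Put
\[
v(t,x)=e^{-i\frac\nu2x-i\frac{\nu^2}4t}\,u(t,x+\bar x+\nu t),\qquad \rho=|v|^2,\qquad j=\Im(\bar vv_x).
\]
Then
\begin{equation}\label{eq:v}
iv_t+v_{xx}+i\rho^\sigma v_x=\frac\nu2\rho^\sigma v .
\end{equation}

\begin{lemma}\label{lem:virial}
Let $g(t,x)$ be real, smooth, and bounded together with its derivatives. Then
\begin{align*}
\frac d{dt}\int\rho g&=\int\rho g_t+\int\Big(2j+\frac{\rho^{\sigma+1}}{\sigma+1}\Big)g_x,\\
\frac d{dt}\int jg&=\int jg_t+\int\Big(2|v_x|^2+\rho^\sigma j+\frac{\sigma\nu}{2(\sigma+1)}\rho^{\sigma+1}\Big)g_x-\frac12\int\rho g_{xxx}.
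\end{align*}
\end{lemma}

\begin{proof}
We have $v_t=iv_{xx}+f$ with $f=-\rho^\sigma v_x-\frac{i\nu}2\rho^\sigma v\in C([0,t_1],L^2)$. If $v$ and $f$ are smooth in $x$, integration by parts gives
\begin{align*}
\frac d{dt}\int\rho g&=\int(\rho g_t+2jg_x)+2\Re\int\bar vfg,\\
\frac d{dt}\int jg&=\int\Big(jg_t+2|v_x|^2g_x-\frac12\rho g_{xxx}\Big)+\Im\int(2\bar fv_xg-\bar vfg_x).
\end{align*}
All terms are continuous in $(v,f)\in H^1\times L^2$, so these identities extend to our situation by mollification in $x$. It remains to insert the expression for $f$.
\end{proof}

\subsection{The cutoff function}
Let $L\geq\kappa^{-2}$ and put
\[
T=t+L,\qquad \ell=\sqrt T\leq\kappa T,\qquad p(t,x)=\frac{\ell}{\ell^2+x^2}.
\]
Fix $\zeta\in C_c^\infty(-2,2)$ with $0\leq\zeta\leq1$ and $\zeta=1$ on $[-1,1]$. Define
\[
w(t,x)=\frac1{Z(t)}\,\zeta\Big(\frac x{\kappa T}\Big)p(t,x),\qquad W(t,x)=\int_{-\infty}^xw(t,x')\,dx',
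\]
where $Z(t)\in[\frac\pi2,\pi]$ is chosen so that $\int w=1$. Thus $W=0$ for $x\leq-2\kappa T$, and $W=1$ for $x\geq2\kappa T$. The polynomial decay of $p$ will be used in Lemma \ref{lem:key}. We have
\begin{gather}
0\leq w\leq p\leq\pi w+CT^{-3/2},\qquad |w_x|\leq CT^{-1},\qquad |w_{xx}|\leq CT^{-3/2},\label{w1}\\
\Big|W_t+\frac x{2T}w\Big|\leq CT^{-3/2}\mathbf 1_{\{|x|\leq2\kappa T\}},\qquad \frac{x^2}{T^2}\,w\leq T^{-3/2}.\label{w2}
\end{gather}
Only the first bound in \eqref{w2} needs a comment. Write
\[
W=\frac1Z\int_{-\infty}^{x/\ell}\zeta\Big(\frac s{\kappa\ell}\Big)\frac{ds}{1+s^2}.
\]
Differentiating the upper limit in $t$ gives $-\frac x{2T}w$. The $t$-derivative of $\zeta(s/(\kappa\ell))$ is $O(1/T)$ and is supported in $|s|\geq\kappa\ell$. It therefore contributes $O(T^{-3/2})$, both to the integral and to $Z'$.

\subsection{Monotone result for a moving cutoff}
Let $V^{t,y}=W(t,\cdot-\bar x-\nu t-y)$, and define the increments
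\[
\mathcal A(t,y)=M_{V^{t,y}}(u(t))-M_{V^{0,0}}(u(0)),\qquad
\mathcal B(t,y)=P_{V^{t,y}}(u(t))-P_{V^{0,0}}(u(0)).
\]

\begin{proposition}\label{prop:mono}
There are $\alpha_1,C>0$, depending only on $\sigma,\nu,\kappa$, with the following property. Let $L\geq\kappa^{-2}$ and $0<\alpha\leq\alpha_1$. Suppose that for all $t\in[0,t_1]$
\[
\|u(t)\|_{H^1(|x-\bar x-\nu t|\leq5\kappa T)}\leq\alpha,\qquad |\mathcal A(t,0)|\leq\alpha .
\]
Then for every $t\in[0,t_1]$ there is $y$ with $|y|\leq2\kappa T$ and
\begin{equation}\label{mono}
\mathcal B(t,y)+\frac\nu2\mathcal A(t,y)\leq C\big(\mathcal A(t,y)^2+\alpha^2L^{-1/4}\big).
\end{equation}
\end{proposition}

We first set up the proof. Put
\[
J(t,y)=\int j(t,x)W(t,x-y)\,dx,\qquad m(t,y)=2\mathcal A(t,y).
\]
Then $m(t,y)$ is $\int\rho(t,x)W(t,x-y)\,dx$ minus a constant, and
\begin{equation}\label{JB}
J(t,y)-J(0,0)=-2\Big(\mathcal B(t,y)+\frac\nu2\mathcal A(t,y)\Big).
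\end{equation}
After multiplying $\alpha$ by a constant, we may assume that
\begin{equation}\label{small}
\|v(t)\|_{H^1(|x|\leq5\kappa T)}\leq\alpha,\qquad |m(t,0)|\leq\alpha .
\end{equation}
Let $\lambda\geq1$ be a constant to be fixed later, and suppose that $4\lambda\alpha\leq\kappa$. Until $\lambda$ is fixed, the constants $C$ do not depend on it. On any interval $I$ we have
\begin{equation}\label{sob}
\sup_I|f|^2\leq|I|^{-1}\|f\|_{L^2(I)}^2+2\|f\|_{L^2(I)}\|f_x\|_{L^2(I)} .
\end{equation}
In particular $\rho\leq1$ for $|x|\leq5\kappa T$. Our functional is
\begin{equation}\label{Psi}
\begin{aligned}
\Psi(t)&=\max_{|y|\leq3\kappa T}\psi(t,y),\\
\psi(t,y)&=J(t,y)+\frac\lambda2m(t,y)^2-\frac{2\alpha^2}{\kappa T}\big(|y|-\kappa T\big)_+ .
\end{aligned}
\end{equation}
The last term confines the maximum. Indeed, for $|y|\leq3\kappa T$, \eqref{small} gives
\[
|J(t,y)-J(t,0)|\leq\tfrac12\alpha^2,\qquad |m(t,y)-m(t,0)|\leq\alpha^2,\qquad |m(t,y)|\leq2\alpha .
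\]
So $J+\frac\lambda2m^2$ differs from its value at $y=0$ by at most $\alpha^2$, while the last term of $\psi$ is at most $-2\alpha^2$ for $|y|\geq2\kappa T$. Hence every maximizer $y_*$ satisfies $|y_*|<2\kappa T$.

Fix $t$ and a maximizer $y_*$. Set
\[
\xi=-\lambda m(t,y_*),\qquad \tilde v=e^{-i\xi x}v,\qquad \tilde\jmath=\Im(\bar{\tilde v}\tilde v_x)=j-\xi\rho .
\]
Note that $2|\xi|\leq\kappa$. In the integrals below we translate $x$ so that $y_*$ becomes the origin. All integrands are then supported in $|x|\leq3\kappa T$, where $\rho\leq1$, $\|\tilde v\|_{L^2}\leq\alpha$ and $\|\tilde v_x\|_{L^2}\leq2\alpha$. The following estimate is the main point of the paper.

\begin{lemma}\label{lem:key}
Let $K=\int|\tilde v_x|^2w$. Then
\[
\int\rho^2w\leq\frac C\lambda K+C\alpha^2T^{-5/4}.
\]
\end{lemma}

\begin{proof}
Let $\mathcal D=\{\pm2^n\ell:\ n\geq0,\ 2^n\ell\leq\kappa T\}$. For $s\in\mathcal D$, let $I_s$ be the interval with endpoints $0$ and $s$, and put
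\[
h_s(x)=|W(t,x-s)-W(t,x)|,\qquad m_s=\int\rho h_s,\qquad K_s=\int|\tilde v_x|^2h_s .
\]

\emph{Step 1. Use of the maximality.} The point $y_*+s$ is admissible in \eqref{Psi}. The function $\Delta_s=W(t,\cdot-s)-W(t,\cdot)$ has a constant sign. Expanding the square in $\psi(t,y_*+s)\leq\psi(t,y_*)$, we find
\[
\int\tilde\jmath\,\Delta_s+\frac\lambda2m_s^2\leq\frac{2\alpha^2|s|}{\kappa T}.
\]
By the Cauchy--Schwarz inequality,
\[
\frac\lambda2m_s^2\leq(m_sK_s)^{1/2}+\frac{2\alpha^2|s|}{\kappa T}.
\]
One of the two terms on the right is at least $\frac\lambda4m_s^2$. In either case
\begin{equation}\label{ms}
m_s^3\leq\frac{16}{\lambda^2}K_s+C\alpha^3\Big(\frac{|s|}T\Big)^{3/2}.
\end{equation}

\emph{Step 2. Estimate on $I_s$.} For $x\in I_s$, the number $h_s(x)$ is the integral of $w$ over an interval of length $|s|\geq\ell$ which contains $0$. This interval contains $[0,\ell/2]$ or $[-\ell/2,0]$, where $w\geq p/\pi$. So $h_s\geq\frac1\pi\arctan\frac12>\frac18$ on $I_s$. Applying \eqref{sob} to $\tilde v$ and using Young's inequality, we get
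\[
\int_{I_s}\rho^2\leq C\Big(\frac{m_s^2}{|s|}+m_s^{3/2}K_s^{1/2}\Big)\leq C\Big(\frac{m_s}{s^2}+\lambda m_s^3+\frac{K_s}\lambda\Big).
\]
Since $m_s\leq\alpha^2$ and $\lambda\alpha\leq1$, it follows from \eqref{ms} that
\begin{equation}\label{Is}
\int_{I_s}\rho^2\leq C\Big(\frac{K_s}\lambda+\alpha^2\Big(\frac{|s|}T\Big)^{3/2}+\frac{\alpha^2}{s^2}\Big).
\end{equation}

\emph{Step 3. Summation.} We omit $t$ from $p(t,x)$ and claim that
\begin{equation}\label{sum}
p(x)\leq4\sum_{s\in\mathcal D}p(s)\mathbf 1_{I_s}(x)+CT^{-3/2},\qquad
\sum_{s\in\mathcal D}p(s)h_s(x)\leq Cp(x).
\end{equation}
The first bound is clear for $|x|>\kappa T/2$. Otherwise there is $s\in\mathcal D$ with $x\in I_s$ and $|s|\leq\max\{\ell,2|x|\}$, and then $p(x)\leq4p(s)$. For the second bound we use $h_s\leq1$ when $|s|>|x|/2$, and $h_s(x)\leq|s|p(x/2)\leq4|s|p(x)$ when $|s|\leq|x|/2$. As $p(s)\leq\ell/s^2$, the sum is at most
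\[
\sum_{s\in\mathcal D,\ |s|>|x|/2}\frac\ell{s^2}+4p(x)\sum_{s\in\mathcal D}\frac\ell{|s|}\leq\frac{C\ell}{\max\{\ell,|x|\}^2}+16p(x)\leq Cp(x).
\]

By \eqref{sum} and \eqref{w1},
\[
\sum_{s\in\mathcal D}p(s)K_s\leq C\int_{|x|\leq3\kappa T}|\tilde v_x|^2p\leq CK+C\alpha^2T^{-3/2}.
\]
Moreover,
\[
\sum_{s\in\mathcal D}p(s)\Big[\Big(\frac{|s|}T\Big)^{3/2}+\frac1{s^2}\Big]\leq C\big(\ell^{1/2}T^{-3/2}+\ell^{-3}\big)\leq CT^{-5/4}.
\]
Now multiply \eqref{Is} by $p(s)$ and sum over $\mathcal D$. The lemma follows from $w\leq p$ and the first bound in \eqref{sum}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mono}]
Let $t<t_1$, and let $y_*$, $\xi$ be as above. We follow the path $y(t')=y_*+2\xi(t'-t)$, which is admissible in \eqref{Psi} for $t'$ close to $t$. Since $2|\xi|\leq\kappa$, the last term of $\psi$ does not decrease along this path. Hence
\[
\liminf_{h\downarrow0}\frac{\Psi(t+h)-\Psi(t)}h\geq\Theta:=\frac d{dt'}\Big|_{t'=t}\Big(J+\frac\lambda2m^2\Big)(t',y(t')).
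\]
At $t'=t$, the derivative of $\frac\lambda2m^2$ is $-\xi$ times that of $m$. We apply Lemma \ref{lem:virial} with $g=W(t',x-y(t'))$, for which $g_t=W_t-2\xi w$ and $g_x=w$. Using the identity
\[
2|v_x|^2-2\xi j-2\xi\tilde\jmath=2|\tilde v_x|^2,
\]
we obtain
\begin{equation}\label{Theta}
\Theta=2K+\int\tilde\jmath\,W_t+\int\rho^\sigma\tilde\jmath\,w+\frac{\sigma(\nu+2\xi)}{2(\sigma+1)}\int\rho^{\sigma+1}w-\frac12\int\rho w_{xx}.
\end{equation}
By \eqref{w1}, \eqref{w2} and $|\tilde\jmath|\leq\rho^{1/2}|\tilde v_x|$,
\[
\Big|\int\tilde\jmath\,W_t\Big|+\Big|\int\rho w_{xx}\Big|\leq\frac12K+C\alpha^2T^{-3/2}.
\]
Since $\sigma\geq1$ and $\rho\leq1$, we have $\rho^{\sigma+1}\leq\rho^2$ and $\rho^\sigma|\tilde\jmath|\leq\frac12|\tilde v_x|^2+\frac12\rho^2$. Together with Lemma \ref{lem:key}, this gives
\begin{align*}
\Theta&\geq K-(1+|\nu|)\int\rho^2w-C\alpha^2T^{-3/2}\\
&\geq\Big(1-\frac C\lambda\Big)K-C\alpha^2T^{-5/4}.
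\end{align*}
We now fix $\lambda$ so large that the coefficient of $K$ is nonnegative. The requirement $4\lambda\alpha\leq\kappa$ then determines $\alpha_1$.

The function $\Psi$ is continuous, and its lower right Dini derivative is at least $-C\alpha^2(t+L)^{-5/4}$ at every $t\in[0,t_1)$. Therefore
\[
\Psi(t)\geq\Psi(0)-C\alpha^2L^{-1/4}\geq J(0,0)-C\alpha^2L^{-1/4}.
\]
If $y$ is a maximizer at time $t$, then $\Psi(t)\leq J(t,y)+2\lambda\mathcal A(t,y)^2$. By \eqref{JB}, this proves \eqref{mono}.
\end{proof}

\begin{remark}
Proposition \ref{prop:mono} holds with the same proof for the equation $iu_t+u_{xx}+|u|^{r-1}u=0$, $r\geq3$. The nonlinear terms in \eqref{Theta} are then replaced by $-\frac{r-1}{r+1}\int\rho^{(r+1)/2}w$, which Lemma \ref{lem:key} controls. So for these powers the monotonicity needs no flatness assumption of the type made in \cite{MMT2}.
\end{remark}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

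By $(b)$ we can fix $0<\kappa\leq\frac1{100}$ such that
\[
c_k+10\kappa\leq\mu_k\leq c_{k+1}-10\kappa,\qquad 1\leq k\leq N-1 .
\]
Put $\delta_*=\delta+e^{-\theta_0L}$ and $\alpha=A\delta_*$, where $A\geq1$ is a large constant. We first choose $A$, and then $\delta_0$ and $L_0$, so that $\alpha$ and $1/L$ are as small as we need. The constants $C$ below do not depend on $A$, $\delta$, $L$ or $t$.

By Lemma \ref{lem:stat} there is $\q(0)$ satisfying \eqref{orth}, with $|x_k(0)-x_k^0|+\norm{\eps(0)}\leq C\delta$. Let $t^*$ be the supremum of the times up to which the decomposition of Lemma \ref{lem:dyn} exists and satisfies
\begin{equation}\label{boot}
\norm{\eps(t)}\leq\alpha,\qquad D(\q(t))\geq L/4 .
\end{equation}
For large $A$ we have $t^*>0$. We shall show that on $[0,t^*)$
\begin{equation}\label{improved}
\norm{\eps(t)}\leq\alpha/2,\qquad D(\q(t))\geq L/2 .
\end{equation}
By Lemma \ref{lem:dyn} this forces $t^*=\infty$, and then \eqref{boot} and \eqref{ode} give the theorem.

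\medskip
\noindent\emph{Step 1. The gaps between the waves.}
Let $T=t+L$, $\bar x_k=\frac12(x_k^0+x_{k+1}^0)$ and
\[
\Omega_k(t)=\{x:\ |x-\bar x_k-\mu_kt|\leq6\kappa T\},\qquad 1\leq k\leq N-1 .
\]
By \eqref{ode} and \eqref{boot}, $|x_k(t)-x_k^0-c_kt|\leq\kappa T$. The choice of $\kappa$ then yields
\begin{equation}\label{geom}
x_k(t)+\frac L4\leq\min\Omega_k(t)\leq\max\Omega_k(t)\leq x_{k+1}(t)-\frac L4 .
\end{equation}
This proves the second bound in \eqref{improved}. It also gives
\begin{equation}\label{gap}
\|u(t)\|_{H^1(\Omega_k(t))}\leq\norm{\eps(t)}+Ce^{-\theta_0L}\leq C\alpha .
\end{equation}

By a \emph{$k$-cutoff at time $t$} we mean a translate of $W(t,\cdot)$ which equals $0$ to the left of $\Omega_k(t)$ and $1$ to the right of it. For example, $V_k^0=W(0,\cdot-\bar x_k)$ is a $k$-cutoff at time $0$. For a $k$-cutoff $V$ at time $t$ put
\[
a_k(V)=M_V(u(t))-M_{V_k^0}(u_0),\qquad b_k(V)=P_V(u(t))-P_{V_k^0}(u_0).
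\]
By \eqref{boot} and \eqref{geom}, both $M_V(u(t))$ and $M_{V_k^0}(u_0)$ equal $\sum_{l>k}M(Q_l)+O(\alpha)$, and likewise for the momentum. Hence
\begin{equation}\label{rough}
|a_k(V)|+|b_k(V)|\leq C\alpha .
\end{equation}
Two $k$-cutoffs $V,V'$ at time $t$ differ only on $\Omega_k(t)$, so \eqref{gap} gives
\begin{equation}\label{change}
|a_k(V)-a_k(V')|+|b_k(V)-b_k(V')|\leq C\alpha^2 .
\end{equation}

\medskip
\noindent\emph{Step 2. The monotonicity inequalities.}
Fix $t\in[0,t^*)$. Let $\bar x=\bar x_k$ and $\nu\in\{\mu_k-\kappa,\mu_k,\mu_k+\kappa\}$. At each time, the interval $|x-\bar x_k-\nu t|\leq5\kappa T$ is contained in $\Omega_k$. By \eqref{gap} and \eqref{rough}, Proposition \ref{prop:mono} applies on $[0,t]$ with $C\alpha$ in place of $\alpha$. It provides a $k$-cutoff at time $t$ for each of the three speeds.

Let $V_k$ be the one obtained for $\nu=\mu_k$, and write
\[
a_k=a_k(V_k),\quad b_k=b_k(V_k),\quad g_k=b_k+\frac{\mu_k}2a_k,\quad \Delta=\sum_{k=1}^{N-1}(|a_k|+|b_k|).
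\]
Then
\begin{equation}\label{g1}
g_k\leq C\big(\Delta^2+\alpha^2L^{-1/4}\big).
\end{equation}
The other two speeds give, in view of \eqref{rough} and \eqref{change},
\begin{equation}\label{g2}
g_k+\frac\kappa2|a_k|\leq C\alpha^2 .
\end{equation}

\medskip
\noindent\emph{Step 3. The localized action.}

\begin{lemma}\label{lem:action}
There is $\beta_1>0$, independent of $A,\delta,L,t$, such that
\begin{equation}\label{g3}
\beta_1\norm{\eps(t)}^2\leq\sum_{k=1}^{N-1}(c_{k+1}-c_k)g_k+C\big(\Delta^2+\delta_*^2+\alpha^2L^{-1}+\alpha^4\big).
\end{equation}
\end{lemma}

\begin{proof}
Put $V_0=1$, $V_N=0$, and
\[
\chi_k=(V_{k-1}-V_k)^{1/2},\qquad u_k=\chi_ku(t),\qquad 1\leq k\leq N .
\]
The sets $\Omega_k(t)$ are disjoint and ordered, so the $\chi_k$ are well defined, and $\sum\chi_k^2=1$. A nonnegative $C^2$ function $f$ on $\R$ satisfies $f'^2\leq2f\sup|f''|$. By \eqref{w1}, $\chi_k$ is therefore Lipschitz with $|\chi_k'|^2\leq C/L$.

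We have $M(u_k)=M_{V_{k-1}}(u)-M_{V_k}(u)$, and the same for $P$. Also
\[
\sum_kE(u_k)-E(u)=\frac12\int|u|^2\sum_k\chi_k'^2+\frac1{2\sigma+2}\int\Big(\sum_k\chi_k^{2\sigma+2}-1\Big)|u|^{2\sigma}\Im(\bar uu_x).
\]
Both integrands are supported in $\bigcup_k\Omega_k(t)$. By \eqref{gap} and \eqref{sob}, the right side is $O(\alpha^2L^{-1}+\alpha^4)$. Summing by parts and using \eqref{mu}, we get
\begin{equation}\label{IMS}
\begin{aligned}
\sum_{k=1}^NS_k(u_k)={}&S_1(u)+\sum_{k=1}^{N-1}(c_{k+1}-c_k)\Big(P_{V_k}(u)+\frac{\mu_k}2M_{V_k}(u)\Big)\\
&+O(\alpha^2L^{-1}+\alpha^4).
\end{aligned}
\end{equation}

Let $\eta_k=u_k-R_k$. By \eqref{geom}, $\chi_k$ equals $1$ within distance $L/4$ of $x_k(t)$, and vanishes within distance $L/4$ of the other centers. So $\norm{\eta_k-\chi_k\eps}\leq C\delta_*$. Together with \eqref{orth} and $\eps=\sum\chi_k^2\eps$, this gives
\begin{equation}\label{eta}
\begin{gathered}
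\norm{\eta_k}\leq C(\norm\eps+\delta_*),\qquad \norm\eps\leq C\sum_k\norm{\eta_k}+C\delta_*,\\
|(\eta_k,iR_k)|+|(\eta_k,\partial_xR_k)|\leq C\delta_* .
\end{gathered}
\end{equation}

The same construction at time $0$, with the cutoffs $V_k^0$, yields functions $u_k^0$ which satisfy \eqref{IMS} and $\norm{u_k^0-R_k(0)}\leq C\delta_*$. Since $Q_k$ is a critical point of $S_k$,
\[
S_k(u_k^0)=S_k(Q_k)+O(\delta_*^2).
\]
We subtract the two versions of \eqref{IMS} and use the conservation of $S_1(u)$. This gives
\begin{equation}\label{dS}
\sum_{k=1}^N\big(S_k(u_k)-S_k(Q_k)\big)=\sum_{k=1}^{N-1}(c_{k+1}-c_k)g_k+O(\delta_*^2+\alpha^2L^{-1}+\alpha^4).
\end{equation}
Set $a_0=a_N=b_0=b_N=0$. By the conservation of mass and momentum,
\[
M(u_k)-M(u_k^0)=a_{k-1}-a_k,\qquad P(u_k)-P(u_k^0)=b_{k-1}-b_k .
\]
Hence
\begin{equation}\label{dM}
|M(u_k)-M(Q_k)|+|P(u_k)-P(Q_k)|\leq C(\Delta+\delta_*).
\end{equation}
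By $(a)$, Proposition \ref{prop:coer} applies to each $u_k=R_k+\eta_k$, after a translation and a phase rotation. Summing over $k$ and inserting \eqref{eta}, \eqref{dS} and \eqref{dM}, we obtain \eqref{g3}.
\end{proof}

\medskip
\noindent\emph{Step 4. Refined estimate of the local masses and momenta.}
By \eqref{rough}, $\Delta\leq C\alpha$. Then \eqref{g1} gives $g_k\leq C\alpha^2$ for every $k$, and \eqref{g3} gives $\sum_k(c_{k+1}-c_k)g_k\geq-C\alpha^2$. All the coefficients $c_{k+1}-c_k$ are positive, so $|g_k|\leq C\alpha^2$. Now \eqref{g2} yields $|a_k|\leq C\alpha^2$, and hence $|b_k|\leq C\alpha^2$. We have improved \eqref{rough} to
\[
\Delta\leq C\alpha^2 .
\]

\medskip
\noindent\emph{Step 5. Conclusion.}
Inserting the last bound and \eqref{g1} into \eqref{g3}, we arrive at
\[
\norm{\eps(t)}^2\leq C_*\big(\delta_*^2+\alpha^2L^{-1/4}+\alpha^4\big)=C_*\big(A^{-2}+L^{-1/4}+\alpha^2\big)\alpha^2,
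\]
where $C_*$ does not depend on $A$, $\delta$, $L$ or $t$. Choose $A$ with $C_*A^{-2}\leq\frac18$. Then choose $\delta_0$ and $L_0$ so that $C_*(L^{-1/4}+\alpha^2)\leq\frac18$ and all the earlier smallness requirements hold. This gives \eqref{improved} and proves Theorem \ref{thm:main}.\qed

\section*{Appendix A}

We prove Lemma \ref{lem:det}. The relation between $\det d''$ and $F$ is due to \cite{LSS}, and we rederive it on the way. Let $\tau=1/\sigma\in(\frac12,1]$, $z=c/(2\sqrt\omega)$ and $Y=\cosh y-z$. Put
\[
I_s(z)=\int_0^\infty Y^{-s}dy,\qquad I=I_\tau,\qquad G=(1-z^2)I_{\tau+1}-zI .
\]
Since $z\cosh y-1=zY-(1-z^2)$, we have $F=(\sigma-1)^2I^2-G^2$.

\medskip
\noindent\emph{Step 1. A differential system.}
Clearly $I_s'=sI_{s+1}$. Integrating $\frac d{dy}(Y^{-\tau-1}\sinh y)$ over $(0,\infty)$ gives
\[
(\tau+1)(1-z^2)I_{\tau+2}=\tau I+(2\tau+1)zI_{\tau+1}.
\]
It follows that $G'=(\tau-1)(I+zI_{\tau+1})$, and so
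\[
(1-z^2)I'=\tau(G+zI),\qquad (1-z^2)G'=(\tau-1)(I+zG).
\]

\medskip
\noindent\emph{Step 2. The determinant.}
Let $f=(1-z^2)^{\tau-1/2}I$, $h=(1-z^2)^{\tau-1/2}G$ and $C_\sigma=(2\sigma+2)^\tau/(2\sigma)$. From \eqref{Q} we compute
\[
M(Q_{\omega,c})=C_\sigma\omega^{\frac{\tau-1}2}f(z),\qquad P(Q_{\omega,c})=C_\sigma\omega^{\frac\tau2}h(z).
\]
By Step 1,
\[
(1-z^2)f'=\tau h+(1-\tau)zf,\qquad (1-z^2)h'=-(1-\tau)f-\tau zh .
\]
The Jacobian of $(\omega,z)\mapsto(\omega,c)$ is $2\sqrt\omega$. Therefore
\[
\det d''=\frac{C_\sigma^2}4\,\omega^{\tau-2}\big((\tau-1)fh'-\tau hf'\big)=\frac{C_\sigma^2\tau^2}4\,\omega^{\tau-2}(1-z^2)^{2\tau-2}F(z;\sigma).
\]

\medskip
\noindent\emph{Step 3. The sign of $F$.}
Write $F=-F_+F_-$ with $F_\pm=G\pm(\sigma-1)I$. Integrating $\frac d{dy}(Y^{-\tau}\tanh\frac y2)$ over $(0,\infty)$ gives
\[
\int_0^\infty\frac{Y^{-\tau}}{1+\cosh y}\,dy=\tau\big(I-(1-z)I_{\tau+1}\big).
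\]
Hence
\[
F_+=\sigma I-(1+z)\big(I-(1-z)I_{\tau+1}\big)=\sigma\int_0^\infty\frac{Y^{1-\tau}}{1+\cosh y}\,dy>0 .
\]
If $\sigma=1$, then $F_-=F_+$, so $F<0$. If $1<\sigma<2$, then by Step 1
\[
F_-'=-(1-\tau)\big(I+(1+z)I_{\tau+1}\big)<0 .
\]
As $z\to-1$ we have $F_-\to(2-\sigma)I(-1)>0$. For $z\geq0$ we have $F_-'\leq-(\sigma-1)I'$, and $I\to\infty$ as $z\to1$ because $\tau>\frac12$. So $F_-\to-\infty$ as $z\to1$. Thus $F_-$ has exactly one zero $z_0$, and $F$ has the sign of $z-z_0$. This proves Lemma \ref{lem:det}.\qed

\medskip
Finally, $F_-(0)=I_{\tau+1}(0)-(\sigma-1)I_\tau(0)$ tends to $I_{3/2}(0)-I_{1/2}(0)<0$ as $\sigma\to2$. So $z_0<0$ for $\sigma$ close to $2$, as stated in the introduction.

\end{document}
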